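\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{A short proof of exponential lower bounds for history-based pivot rules on abstract cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
History-based pivot rules for the simplex algorithm use their earlier steps to choose the next one.
Thomas proved that three of them take exponentially long paths on Acyclic Unique Sink Orientations (AUSO) of the $n$-cube.
His bounds are $2^{n/4}$ for the rules of Cunningham and Johnson and $2^{n/6}$ for the rule of Zadeh, each with its own construction.
We give one short, self-contained construction that works for all three rules and raises each bound to $2^{n/3}$.
For Zadeh's rule, ties are broken by the fixed list $(+1,\dots,+n,-1,\dots,-n)$.
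The main simplification is to prove the bound for every initial history, so that the history never has to be restored.
\end{abstract}

\section{Introduction} \label{sec:intro}

No pivot rule is known to make the simplex algorithm run in polynomial time.
Many classical rules fail on variants of the cube of Klee and Minty \cite{KM}, where some variables pivot exponentially more often than others.
History-based rules resist such examples by giving neglected variables their turn.
Zadeh's \emph{least entered} rule \cite{Zadeh} prefers the improving variable that has entered the basis least often.
Johnson's \emph{least-recently basic} rule (see \cite{C79}) prefers the one that has been out of the basis longest.
Cunningham's \emph{least-recently considered} rule \cite{C79} scans the variables in a fixed cyclic order.

We show that a single argument gives exponential lower bounds for these three rules on abstract cubes.

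\subparagraph*{Unique Sink Orientations} are orientations of the cube graph in which every face has exactly one sink.
They go back to Stickney and Watson \cite{StiWat}, and their systematic study began with Szab\'o and Welzl \cite{SW}.
A generic linear objective on a combinatorial cube induces an acyclic one, and a pivot rule then follows a directed path to the sink.
With randomization, the sink of any AUSO can be found with a subexponential expected number of queries \cite{G02,HZ26}.

\subparagraph{Prior work and open questions.}
Aoshima et al.\ \cite{Aoshima} studied which of six history-based rules can follow a Hamiltonian path of an AUSO.
Friedmann \cite{F11} gave a subexponential lower bound for Zadeh's rule on linear programs (see also \cite{DH19}).
Avis and Friedmann \cite{AF} gave an exponential one for Cunningham's rule, which amounts to $\Omega(2^{n/5})$ on AUSO.

The closest work, and the source of the theorems we reprove, is that of Thomas \cite{Thomas}.
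He obtained $2^{n/4}$ on AUSO for the rules of Cunningham and Johnson, and $2^{n/6}$ for Zadeh's rule with an ordered list as the tie-breaking rule.
He left the other rules of \cite{Aoshima} open.
Later, Disser, Friedmann and Hopp \cite{DFH} proved an exponential bound for Zadeh's rule on linear programs, with a long analysis and a tie-breaking rule crafted for the construction.

\subparagraph{Our results.}
For every $n\ge 2$ and each of the three rules, we construct an $n$-dimensional AUSO on which the rule takes at least $2^{n/3}$ steps (Theorems~\ref{thm:cunn}, \ref{thm:johnson} and~\ref{thm:zadeh}).
This implies all three theorems of \cite{Thomas}, again with ties broken by fixed lists.
The proof for Zadeh's rule also gives the same bound for the \emph{least-used direction} rule, another of the rules in \cite{Aoshima}.

\subparagraph{Our methods.}
We use the product and reorientation constructions of Schurr and Szab\'o \cite{SS04}.
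Doubling a path by placing a translated hard instance in a \emph{hypersink}, a face that no edge leaves, is a known technique \cite{SS05,MS06}.
From Thomas \cite{Thomas} we take the idea of an adversary that keeps the rule circling in a few new coordinates by changing their orientation as the old coordinates move.

Thomas sends the rule through the \emph{same} smaller cube twice, so both the position and the history must be restored between the two passes.
This takes reset and balancing gadgets, hand-made orientations of dimensions four and six, and an exact account of the history.
We prove instead that \emph{every} history has a hard cube.
The second pass then runs on a different cube, chosen for whatever history the first pass leaves behind.
It remains only to keep the rule out of the hypersink during the first pass.
Three new coordinates suffice for this: flipping them in rotation traces a hexagon, which misses two vertices of the $3$-cube.

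\subparagraph{Lower bounds on AUSO.}
As in \cite{Thomas}, the results concern abstract cubes.
We do not claim that our orientations come from linear programs, so they do not replace the bounds for linear programs in \cite{AF,DFH}.

\section{Preliminaries} \label{sec:prel}

For $S\subseteq[n]=\{1,\dots,n\}$, the cube $Q^S$ has the subsets of $S$ as vertices.
\emph{Flipping} the coordinate $c\in S$ at $v$ means moving along the edge to $v\oplus\{c\}$, where $\oplus$ is symmetric difference.
This move has \emph{direction} $+c$ if $c\notin v$, and $-c$ otherwise.
If the edge is oriented away from $v$, we call the coordinate \emph{outgoing} and the direction \emph{available}.
A \emph{face} is a subcube obtained by fixing some coordinates.

An \emph{AUSO} is an acyclic orientation in which every face has exactly one sink, and an $n$-AUSO is an AUSO of $Q^{[n]}$.
An example is the \emph{uniform} orientation with sink $z$, in which every edge points to its endpoint closer to $z$.
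When $S$ is the disjoint union of $X$ and $Y$, we write the vertices of $Q^S$ as pairs $(x,y)\in Q^X\times Q^Y$.

We need two building tools. The first is a product followed by the reorientation of a hypersink \cite{SS04}; we include the proof.

\begin{lemma}[Gluing] \label{lem:glue}
Let $A$ and $B$ be AUSO of $Q^X$ and let $z\in Q^Y$.
For each $x\in Q^X$, let $F_x$ be an AUSO of $Q^Y$ with sink $z$, called the \emph{frame} of $x$.
At $(x,y)$, orient the coordinates in $Y$ as in $F_x$, and orient those in $X$ as in $A$ if $y\ne z$ and as in $B$ if $y=z$.
The result is an AUSO, and no edge leaves the face $y=z$.
\end{lemma}

\begin{proof}
No edge leaves the face $y=z$, because $z$ is the sink of every frame.
That face is acyclic since $B$ is.
A cycle outside it has constant $x$ since $A$ is acyclic, so it would be a cycle of $F_x$.
Hence there is no cycle.

Now consider a sink $(x,y)$ of a face $G\times K$.
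If $z\in K$, the frames force $y=z$, and $x$ is the sink of $G$ in $B$.
If $z\notin K$, then $x$ is the sink of $G$ in $A$, and $y$ is the sink of $K$ in $F_x$.
In each case this describes exactly one vertex, and that vertex is a sink.
\end{proof}

The second tool supplies all the frames.

\begin{lemma}[Frames] \label{lem:frame}
Let $P$ be a path in $Q^Y$ that flips no coordinate twice and avoids the vertex $z$.
Then some AUSO with sink $z$ contains $P$ as a directed path.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. If $P$ has no vertices, take the uniform orientation.
Otherwise, choose a coordinate $c$ in which the first vertex of $P$ differs from $z$.
Direct all edges of coordinate $c$ towards the facet that contains $z$.
The path starts in the other facet and crosses over at most once.
Orient that other facet uniformly towards the last vertex of $P$ in it.
This agrees with $P$, because $P$ repeats no coordinate.
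Orient the facet of $z$ by induction, using the rest of $P$.
The result is an AUSO with sink $z$ by Lemma~\ref{lem:glue}, applied with one-dimensional frames.
\end{proof}

Finally, a walk that starts at $u$ and flips three coordinates $a,b,c$ in rotation visits only the translates by $u$ of
\begin{equation} \label{eq:hexagon}
\emptyset,\quad \{a\},\quad \{a,b\},\quad \{a,b,c\},\quad \{b,c\},\quad \{c\}.
\end{equation}
In particular, it never visits $u\oplus\{a,c\}$.

\section{A warm-up: Cunningham's rule} \label{sec:cunn}

\begin{theorem} \label{thm:cunn}
For every $n\ge2$ there is an $n$-AUSO on which Cunningham's rule, started at $\emptyset$ with the list $(+1,-1,\dots,+n,-n)$, takes at least $2^{n/3}$ steps.
\end{theorem}

We first give the construction, in a form that serves all three rules.

\subparagraph{Priority rules.}
A \emph{priority rule} has a state, and each state determines a linear order of $[n]$.
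The rule moves a token by flipping the first outgoing coordinate in this order.
Its new state depends only on the old state and the flipped coordinate.
Such a rule can be started in any state on an AUSO of any $Q^S$; coordinates outside $S$ are then never outgoing.
Translating the orientation and the starting vertex by the same map $v\mapsto v\oplus u$ does not change the sequence of flips.
So runs will start at $\emptyset$ unless we say otherwise.

Split $S$ into $X$ and $Y$, and speak of $X$-steps and $Y$-steps accordingly.
Let $A$ be an AUSO of $Q^X$.
A finite sequence of steps of the rule is a \emph{run over $A$} if, whenever a step is taken from $(x,y)$, the outgoing coordinates in $X$ are those of $x$ in $A$.
The outgoing coordinates in $Y$ may be arbitrary.
A step is \emph{orderly} if no coordinate of $Y$ precedes the flipped coordinate in the current order.
A run is orderly if all its steps are.

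Call a three-element set $Y\subseteq S$ a \emph{clock} for the state $\sigma$ if there is an infinite walk $W$ in $Q^Y$, starting at $\emptyset$ and missing some vertex, with the following properties.
For every $A$, after every orderly run over $A$ that starts in state $\sigma$:
\begin{enumerate}[(i)]
\item the $X$-steps so far are the first steps that the rule takes on $A$ alone from state $\sigma$;
\item the $Y$-steps so far have followed $W$, and the next flip of $W$ is the first coordinate of $Y$ in the current order;
\item each coordinate of $Y$ flipped since the last $X$-step (or since the start, if there was none) comes after all coordinates of $X$ that are now outgoing in $A$.
\end{enumerate}

\begin{lemma}[Doubling] \label{lem:double}
Suppose that, for a given priority rule, every $S\subseteq[n]$ with $|S|\ge5$ contains a clock for every state.
Then for every state $\sigma$ and every $S$ with $|S|\ge2$, there is an AUSO of $Q^S$ on which the rule, started in $\sigma$, takes at least $2^{|S|/3}$ steps.
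\end{lemma}

\begin{proof}
We use induction on $m=|S|$.
For $m\in\{2,3,4\}$, the uniform orientation with sink $S$ forces $m\ge2^{m/3}$ steps.
For $m\ge5$, take a clock $Y$ for $\sigma$, its walk $W$, and a vertex $z$ that $W$ misses.
Let $X=S\setminus Y$. Let $A$ be the AUSO of $Q^X$ that the induction provides for $\sigma$, and let $s$ be its sink.

\medskip\noindent\emph{The construction.}
We apply Lemma~\ref{lem:glue}, choosing the frames and $B$ while the rule runs.
Suppose that the token arrives at some $x\neq s$ (the start included), having made $j$ $Y$-steps and never having met the face $y=z$.
Let $P_x$ be the longest piece of $W$ that begins after its first $j$ edges and repeats no coordinate.
By Lemma~\ref{lem:frame}, we can choose $F_x$ with sink $z$ so that it contains $P_x$ as a directed path.
Since $A$ is acyclic, no frame is chosen twice.
All other frames, including $F_s$, are uniform with sink $z$.
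We choose $B$ when the token first has $y=z$.
Every edge is thus oriented before the rule sees it, so the run we describe is the run on the finished AUSO.

\medskip\noindent\emph{The first pass.}
We claim that, until $x=s$, the run is an orderly run over $A$ that flips no coordinate of $Y$ twice at the same $x$.
Suppose that this holds so far, and that the token is at $(x,y)$ with $x\ne s$.
By (ii), $y$ lies on $W$. Hence $y\ne z$, and the coordinates in $X$ are oriented as in $A$.
Let $c$ be the first coordinate of $Y$ in the current order. By (ii), it is the next flip of $W$.
\begin{itemize}
\item If $c$ has not been flipped at this $x$, then the next edge of $W$ belongs to $P_x$, so $c$ is outgoing. The rule flips $c$ or an earlier coordinate of $X$.
\item If $c$ has been flipped at this $x$, then by (iii) all outgoing coordinates of $X$ precede $c$. There is at least one, because $x\ne s$. The rule flips one of them.
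\end{itemize}
In both cases the step is orderly and does not repeat a coordinate of $Y$ at this $x$, which proves the claim.
So the token makes at most three $Y$-steps at each $x\ne s$, and it reaches $x=s$ with $y\ne z$.
By (i), it has by then made at least $2^{(m-3)/3}$ steps.

\medskip\noindent\emph{The second pass.}
Now only coordinates in $Y$ are outgoing, until the token reaches $(s,z)$ in some state $\sigma'$.
By induction and translation, choose $B$ so that the rule, started at $s$ in state $\sigma'$, takes at least $2^{(m-3)/3}$ steps on $B$.
No coordinate of $Y$ is outgoing in the face $y=z$, so the rest of the run is exactly this run on $B$.
The total is at least $2\cdot2^{(m-3)/3}=2^{m/3}$ steps.
\end{proof}

It remains to find a clock for each rule.

\subparagraph{The rule.}
Cunningham's rule scans its list cyclically, resuming after the direction it used last, and takes the first available direction.
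A coordinate that has just been flipped is not outgoing.
So, with our list, this is the priority rule whose state is the last flipped coordinate $\mu$ (initially $n$) and whose order is $\mu+1,\dots,n,1,\dots,\mu$.
Picture a pointer that circles through $[n]$ and flips each coordinate it finds outgoing.

\begin{proof}[Proof of Theorem~\ref{thm:cunn}]
Let $Y$ consist of any three coordinates $a,b,c$ of $S$, named in the order in which the pointer will meet them.
Let $W$ flip them in rotation. By \eqref{eq:hexagon}, $W$ misses a vertex.

The pointer meets the coordinates of $X$ in the same cyclic order whatever happens in $Y$, and flips them according to $A$. This gives (i).
In an orderly run it never passes a coordinate of $Y$ without flipping it, which gives (ii).
For (iii), suppose that a coordinate of $Y$ was flipped since the last $X$-step.
Every coordinate of $X$ that now comes after it has been passed by the pointer since that flip.
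Such a coordinate was not outgoing then, and it still is not, as $x$ has not changed.
So $Y$ is a clock, and Lemma~\ref{lem:double} with $S=[n]$ gives the theorem.
\end{proof}

\section{Exponential lower bound for Johnson's rule} \label{sec:johnson}

\begin{theorem} \label{thm:johnson}
For every $n\ge2$ there is an $n$-AUSO on which Johnson's rule, started at $\emptyset$ with ties broken by smallest index, takes at least $2^{n/3}$ steps.
\end{theorem}

\subparagraph{The rule.}
Let $h(+c)$ be the number of the last step taken from a vertex containing $c$, and $h(-c)$ the number of the last step taken from a vertex not containing $c$.
Both are initially $0$.
Johnson's rule takes the available direction with the smallest $h$.
For an available direction on coordinate $c$, this value is the time of the last flip of $c$, or $0$ if there was none.
So this is the priority rule whose state is a queue of the coordinates, initially $1,\dots,n$, in which the flipped coordinate moves to the back.
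Ties arise only among positive directions that have never been used, so our tie-breaking agrees with the lexicographic one of \cite{Thomas}.

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
Let $Y$ consist of any three coordinates $a,b,c$ of $S$, named in queue order.
Let $W$ flip them in rotation. By \eqref{eq:hexagon}, $W$ misses a vertex.

A $Y$-step does not change the order within $X$, which gives (i).
An $X$-step does not change the order within $Y$, and an orderly $Y$-step moves the first coordinate of $Y$ behind the other two. This gives (ii).
A flipped coordinate of $Y$ stays behind all of $X$ until the next $X$-step, which gives (iii).
So $Y$ is a clock, and Lemma~\ref{lem:double} applies.
\end{proof}

\section{Exponential lower bound for Zadeh's rule} \label{sec:zadeh}

\begin{theorem} \label{thm:zadeh}
For every $n\ge2$ there is an $n$-AUSO on which Zadeh's rule, started at $\emptyset$ with the tie-breaking list $(+1,\dots,+n,-1,\dots,-n)$, takes at least $2^{n/3}$ steps.
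\end{theorem}

\subparagraph{The rule.}
Let $h(d)$ be the number of times the direction $d$ has been used, and let $p(d)\in[2n]$ be its position in the list.
Zadeh's rule takes the available direction with the smallest $h(d)$, and among those the one with the smallest $p(d)$.
In other words, it minimizes $2n\,h(d)+p(d)$.

Suppose that $c$ has been flipped $f(c)$ times since the start at $\emptyset$.
If $f(c)=2q$, its next direction is $+c$, with $h=q$ and $p=c$.
If $f(c)=2q+1$, its next direction is $-c$, with $h=q$ and $p=n+c$.
In both cases $2nh+p$ equals the \emph{key}
\[ k(c)=n f(c)+c . \]
So the run is that of the following priority rule: \emph{flip the outgoing coordinate with the smallest key, and add $n$ to that key.}
As states we allow all functions $f\colon[n]\to\{0,1,2,\dots\}$.
The keys are always distinct, since they differ modulo $n$.

\begin{proof}[Proof of Theorem~\ref{thm:zadeh}]
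Given a state, let $Y$ consist of the three coordinates of $S$ with the largest keys.
Let $W$ be the walk obtained by repeatedly flipping the coordinate of $Y$ with the smallest key and adding $n$ to that key.
A step changes only the key of the flipped coordinate, so (i) and (ii) hold.

For (iii), we observe that throughout an orderly run
\[ k(e)<k(c)+n \qquad\text{for all } e\in X,\ c\in Y. \]
This holds at the start by the choice of $Y$.
A $Y$-step can only raise the right-hand side, and an orderly $X$-step adds $n$ to a key that was below all keys of $Y$.
Consequently, flipping a coordinate of $Y$ lifts its key above all keys of $X$, where it stays until the next $X$-step.

It remains to show that $W$ misses a vertex.
Let $a\in Y$ have the largest initial key, say $K$.
The walk flips $a$ as soon as the other two keys exceed $K$, say from the vertex $u$.
Each of those two keys was last raised from a value below $K$, so at this moment all three keys lie in $[K,K+n)$.
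From then on, each flip turns the smallest of the three keys into the largest, and they continue to differ by less than $n$.
So $W$ continues in a rotation $a,b,c,a,b,c,\dots$, for a suitable naming of the other two coordinates.
By \eqref{eq:hexagon}, this rotation misses $u\oplus\{a,c\}$.
That vertex contains $a$, so the earlier part of $W$ misses it too.
Hence $Y$ is a clock, and Lemma~\ref{lem:double} applies.
\end{proof}

Minimizing $nf(c)+c$ means choosing the outgoing coordinate that has been flipped least often, with ties broken by smallest index.
This is the least-used direction rule of \cite{Aoshima}, so the bound $2^{n/3}$ holds for that rule as well.

\section{Conclusions}

One doubling lemma gives paths of length at least $2^{n/3}$ for the rules of Cunningham, Johnson and Zadeh, and for the least-used direction rule.
Several questions remain.
Our argument for Zadeh's rule uses the particular list to assign one key to each coordinate, and we do not know whether the bound holds for every list.
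We have not treated the two remaining rules of \cite{Aoshima}, least-recently entered and least iterations in the basis.
Finally, it would be interesting to know whether the base $2^{1/3}$ can be raised to $2$, and whether a construction this simple can be realized by linear programs.

\end{document}
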